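# Exact Fractal and Multifractal Scaling in a Stochastic Model of the Rise of Oxygen in Earth's Early Atmosphere

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of a noisy oxygen–methane–carbon model of the early Earth have been interpreted as showing multifractality caused by long-range time correlations. We study the white-noise version of this model analytically. On a record of fixed duration all three variables are monofractal. Once the equations are completed outside the range of their photochemical fit, the solution is exponentially mixing, so it has no long-range correlations. It has power-law tails, with index $\alpha=1$ for oxygen and $\alpha=1+2w/\sigma^2$ for methane and carbon, where $w$ is the weathering rate and $\sigma$ the noise strength. On long windows of long records, the generalized Hurst exponents converge to $1/\max(q,\alpha)-1/2$ for every real $q$. We also determine the exponents of the shuffled series. Depending on the sampling step and the window size, shuffling creates, preserves or destroys a spectrum of width $1/\alpha$. The shuffling test can therefore signal long-range correlations in a process that provably has none.

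**Keywords:** Earth's Great Oxidation, generalized Hurst exponent, multifractal analysis, shuffling test.

## 1. INTRODUCTION

A time series is called multifractal when its small and large fluctuations scale with different exponents. The usual tool for measuring these exponents is the Multifractal Detrended Fluctuation Analysis (MFDFA) of Kantelhardt et al. (2002) [1], and its output is often summarized by the width of the singularity spectrum (WSS). The same authors proposed to find the origin of a nonzero width by shuffling the data. A width that survives is attributed to a broad distribution of values, and a width that disappears is attributed to long-range correlations.

We consider an application of this method to the Great Oxidation, the first major rise of atmospheric oxygen. Goldblatt et al. (2006) [2], hereafter GLW06, described this event by three nonlinear equations for oxygen, methane and buried carbon. Their model was studied further by Cuntz et al. (2009) [3] and remains in use [4]. Kumar et al. (2014) [5], hereafter KCM14, added multiplicative noise and applied MFDFA to the simulated series. For white noise they found Hurst exponents near $0.5$ and widths between $0.81$ and $1.21$. After a shuffling test, they concluded that the series are multifractal because of long-range correlations.

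Work on other systems gives reasons for caution. Independent heavy-tailed data have a two-point, or bifractal, spectrum [1,6]. The closest rigorous work known to us is that of Grahovac et al. (2013) [7], who extended results of Sly and Heyde (see [8]). It concerns positive moments of block sums of stationary mixing sequences, at a fixed sampling step and without detrending. Crossovers, short memory and finite samples can also imitate multifractality [9,10,11]. Kwapień et al. (2023) [12] and Kluszczyński et al. (2025) [13] argued that genuine multifractality requires temporal correlations. Barunik et al. (2012) [14] observed that shuffling can even increase the measured multifractality.

Our aim is to derive the exponents of the KCM14 model from its equations. We treat the MFDFA statistic itself, with any order of detrending and including negative moments, and we do not assume stationarity. We show that the long-range explanation fails. We then find the spectrum that the model does have, and the outcome of the shuffling test. The bifractal form $1/\max(q,\alpha)$ is known from [1,6,7]. The new results are its derivation for this nonlinear system, the transitions between scaling regimes, and the proof that shuffling gives four different outcomes for one and the same mixing process.

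In §2 we describe the equations and our tools. The results and their proofs are in §3, and §4 gives our conclusions.

## 2. FORMULATION AND ANALYSIS TECHNIQUES

### 2.1. Original Governing Equations

Let $M$, $O$ and $C$ be the amounts of methane, oxygen and buried carbon. In the form used by KCM14, their rates of change are

$$b_M=\tfrac12\Omega\,(\Pi+r-a+wC)-\tfrac12\Psi M^{0.7}-\kappa M,\tag{1}$$

$$b_O=\Omega\Pi-\big[(1-\Omega)r+\Psi M^{0.7}+\kappa M\big]-(1-\Omega)(a-wC),\tag{2}$$

$$b_C=a-wC.\tag{3}$$

Here $\Pi$ is the primary productivity, $r(t)\in[0,r_0]$ is a Lipschitz reductant input, and $a=\beta(\Pi+r)$ is the burial flux, with $0<\beta<1$. The escape and weathering rates are $\kappa=3.7\times10^{-5}\,{\rm yr}^{-1}$ and $w=6\times10^{-9}\,{\rm yr}^{-1}$; we need only $\kappa\ge w>0$. Further, $\Omega=d_1d_2/[(d_1+O)(d_2+O)]$ with $d_1,d_2>0$, and $\log\Psi$ is a fitted quartic in $\log O$ with positive leading coefficient.

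### 2.2. Modified Governing Equations with Noise

KCM14 integrated multiplicative white noise by the Euler–Maruyama method. The corresponding Itô equations are

$$dX=b_X\,dt+\sigma X\,dW^X,\qquad X\in\{M,O,C\},\tag{4}$$

with a fixed positive initial state. We assume $\sigma^2>2w$, which holds for their values $0.005\le\sigma\le0.010$ in ${\rm yr}^{-1/2}$. For a starting time $t$, put $E_u=\exp[\sigma(W^X_{t+u}-W^X_t)-\sigma^2u/2]$. Then

$$X_{t+u}=E_u\Big(X_t+\int_0^u E_v^{-1}\,b_X(t+v)\,dv\Big).\tag{5}$$

Theorem 1 concerns Eq. (4) as it stands, with any correlation among the three Brownian motions. For long records a completion is needed, because the fit $\Psi$ diverges as $O\to0$ and the drift then points toward negative oxygen.

Fix any levels $0<6o_*<o^*$. Let $\chi$ be a Lipschitz function with values in $[0,1]$, equal to $0$ below $o_*$ and to $1$ above $2o_*$. We make three changes:

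- $\Psi$ is evaluated at the point of $[o_*,o^*]$ nearest to $O$.
- The square bracket in Eq. (2) is multiplied by $\chi(O)$.
- The last term of Eq. (2) is multiplied by $\chi(O/3)$.

The last term is switched off first because, unlike the methane sinks, it already vanishes at $O=0$ in the original equation. Nothing changes while $6o_*\le O\le o^*$, and no exponent below depends on $o_*$, $o^*$ or $\chi$.

Theorems 2–4 concern this *completed model* with independent Brownian motions. Since the carbon equation is closed, the statements about carbon alone need neither the completion nor independence.

Throughout, $c$ and $K$ are positive constants that may change from line to line. With $Z=1+M+C$, the completed drifts have the following properties.

**(P1)** $|b_X|\le KZ$, $\ b_C\le K-wC$, and $b_M\le K+wC/2-\kappa M$.

**(P2)** For each $R$ there is $c>0$ such that $b_X\ge c$ whenever $X\le c$ and $O\le R$.

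**(P3)** If $O\le3o_*$, then $b_M\ge cC-K(1+M)$. If $2o_*\le O\le3o_*$, then $b_O\le\Pi-\kappa M$.

For each Brownian path, Eq. (5) is a locally Lipschitz differential equation for $X/E$. Property (P1) excludes explosion and (P2) preserves positivity, so the solution exists for all time.

### 2.3. Analysis Techniques

#### 2.3.1. Multifractal Technique

A variable $X$ is sampled with step $\Delta$ over a duration $T$, giving $N=\lfloor T/\Delta\rfloor$ increments $x_i=X_{i\Delta}-X_{(i-1)\Delta}$. The profile is $Y(i)=\sum_{j\le i}(x_j-\bar x)$, which equals $X_{i\Delta}$ up to a linear function of $i$.

The record is divided into windows $I_\nu$ of $s$ points, once from each end. Each window has duration $\ell=s\Delta$. For a fixed detrending order $m\ge1$, define

$$F(\nu)^2=\min_{\deg p\le m}\frac1s\sum_{i\in I_\nu}[Y(i)-p(i)]^2,\qquad F_q(s)=\langle F(\nu)^q\rangle^{1/q},\tag{6}$$

where $\langle\cdot\rangle$ is the average over windows and $F_0$ is the geometric mean. Note that $F(\nu)$ is a seminorm of $Y$. Also, $F_q$ is nondecreasing in $q$ and lies between $\min_\nu F(\nu)$ and $\max_\nu F(\nu)$.

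The generalized Hurst exponent $h(q)$ is the least-squares slope of $\log F_q(s)$ against $\log s$ over a fixed number of scales. The singularity strength is $\xi(q)=d[qh(q)]/dq$, and the WSS over $[q_-,q_+]$ is $|\xi(q_-)-\xi(q_+)|$. A superscript "sh" refers to an independent, uniformly random permutation of the $x_i$.

#### 2.3.2. Auxiliary Estimates

We write $A\lesssim B$ if $\mathbb P(A\le N^\varepsilon B)\to1$ for every $\varepsilon>0$, and $A\asymp B$ if this holds in both directions. Bounds on $F(\nu)$ are meant simultaneously for all windows.

We often use the following *counting bound*. If each of $n$ successive trials succeeds with conditional probability at least $p$, the number of successes dominates a binomial variable. It is therefore at least $np/2$, except with probability $e^{-np/8}$. When $np\ge N^c$, this holds simultaneously for polynomially many families of trials.

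**Lemma 1.** *For a lag $k$, let $D_i=\sum_{j=0}^{m+1}(-1)^{m+1-j}\binom{m+1}{j}Y(i+jk)$. Then*

$$\sum_i D_i^2\le4^{m+1}sF(\nu)^2,$$

*where the sum runs over all $i$ with $i\in I_\nu$ and $i+(m+1)k\in I_\nu$.*

*Proof.* The difference annihilates polynomials of degree at most $m$, so $Y$ may be replaced by the residual in Eq. (6). The absolute values of the coefficients sum to $2^{m+1}$, and the triangle inequality in $l^2$ gives the claim. ∎

**Lemma 2.** *Let $1\le\alpha<2$. Suppose that*

$$\langle F^q\rangle\lesssim\varphi\psi^q\ \text{ for all }q\ge\alpha,\qquad\langle F^2\rangle\gtrsim\varphi\psi^2,\qquad F(\nu)\gtrsim\varphi^{1/\alpha}\psi.$$

*Then $F_q\asymp\varphi^{1/\max(q,\alpha)}\psi$ for every real $q$.*

*Proof.* For $q\le\alpha$, use $\min F(\nu)\le F_q\le F_\alpha$. For $q>\alpha$ with $q\neq2$, choose $q'\ge\alpha$ on the other side of $2$, and write $2=tq+(1-t)q'$. Hölder's inequality gives $\langle F^2\rangle\le\langle F^q\rangle^t\langle F^{q'}\rangle^{1-t}$. Hence $\langle F^q\rangle\gtrsim\varphi\psi^q$. ∎

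## 3. RESULTS AND DISCUSSION

### 3.1. Records of Fixed Duration

**Theorem 1.** *Consider the unmodified Eq. (4). Fix $T$ and $0<\lambda<1$, and let $\Delta=T/N$, $s=\lfloor N^\lambda\rfloor$ and $N\to\infty$. On the event that the solution stays positive and finite on $[0,T]$, the following hold for each variable.*

*(a) Almost surely, the pointwise Hölder exponent is $1/2$ at every time.*

*(b) $F_q(s)\asymp\ell^{1/2}$ for every real $q$. The same is true for the Euler–Maruyama iterates with step $\Delta$.*

*(c) If MFDFA is applied to the amounts $X_{i\Delta}$ instead of their increments, then $F_q(s)\asymp s\ell^{1/2}$ for every real $q$.*

*Proof.* The function $\log X-\sigma W^X$ is Lipschitz on $[0,T]$. Thus (a) follows from the same property of Brownian motion, which is a consequence of Lévy's modulus of continuity and the Paley–Wiener–Zygmund argument [15].

Let $F^W(\nu)$ be the fluctuation of the sampled path $W^X$. With probability tending to one, each Brownian motion oscillates by at most $\ell^{1/2}\log N$ on every window. This gives $F^W(\nu)\lesssim\ell^{1/2}$.

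For the reverse bound, take $k=\lfloor sN^{-\varepsilon}\rfloor$. Given the past up to time $(i+mk)\Delta$, the difference $D_i$ of $W^X$ is Gaussian with variance $k\Delta$. So $|D_i|\ge(k\Delta)^{1/2}/2$ with conditional probability at least $1/2$. In each window, each residue class of $i$ modulo $k$ provides at least $cN^\varepsilon$ successive trials. By the counting bound, every class of every window contains a success. Lemma 1 then gives $F^W(\nu)^2\ge ck^2\Delta/s\ge c\ell N^{-2\varepsilon}$. Therefore

$$F^W(\nu)\asymp\ell^{1/2}.\tag{7}$$

Suppose window $\nu$ starts at time $t$, and let $b^*_\nu$ be the supremum of $|b_X|$ on it. Expanding Eq. (5) gives, for $u\le\ell$,

$$\big|X_{t+u}-X_t-\sigma X_t(W^X_{t+u}-W^X_t)\big|\le K\ell\,(X_t\log^2N+b^*_\nu).\tag{8}$$

The same bound holds for $|F(\nu)-\sigma X_tF^W(\nu)|$, because $F$ is a seminorm. The path stays in a compact subset of the positive octant, so $X_t$, $1/X_t$ and $b^*_\nu$ are bounded by a finite random constant. Hence $F(\nu)\asymp\ell^{1/2}$.

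The Euler–Maruyama iterates converge uniformly in probability on the event considered. This follows by localizing the convergence theorem for Lipschitz coefficients [16]. With probability tending to one they stay in a compact set, and each step changes their logarithm by $\sigma\,\delta W+O(\Delta\log^2N)$. Summing over a window gives Eq. (8) again, with an error of order $\ell\log^2N$. This proves (b).

For (c), sum Eq. (8) along the window. Up to a linear function, the profile is $\sigma X_t$ times the summed Brownian path, with error $O(s\ell\log^2N)$. The fluctuation of the summed path is $\lesssim s\ell^{1/2}$. Its differences $D_i$ have conditional variance at least $k^3\Delta/3$, so the argument for Eq. (7) gives the matching lower bound. ∎

The values $h(2)\approx0.5$ found by KCM14 agree with (b) and not with (c), so we use increments from now on. Equations (7) and (8) remain valid on long records whenever $\ell$ is of the order of a negative power of $N$.

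### 3.2. Correlations and Tails

For the variable $X$ under study, define

$$\alpha=\begin{cases}1,&X=O,\\[2pt] 1+2w/\sigma^2,&X=M\text{ or }C.\end{cases}\tag{9}$$

In all cases $1\le\alpha<2$.

**Theorem 2.** *The completed model has the following properties.*

*(a) There are $K,\gamma>0$ such that, for all $t,u\ge0$,*

$$|{\rm Cov}(f,g)|\le K\|f\|_\infty\|g\|_\infty e^{-\gamma u}$$

*whenever $f$ depends on the solution before time $t$ and $g$ on the solution after time $t+u$.*

*(b) As $H\to\infty$, $\ \mathbb P(X_t\ge H)=H^{-\alpha+o(1)}$, uniformly in $t\ge\log^2H$.*

Part (a) covers all bounded nonlinear statistics, including indicators of small and large fluctuations. Power laws produced by multiplicative noise are classical [17], and the carbon index is that of the known inverse-gamma stationary law [18]. The indices for oxygen and methane require control of the coupling.

We need three lemmas. Write $\mathbb P_t$ for probability conditional on the past up to time $t$. Put $\Xi=Z+O$ when $X=O$, and $\Xi=Z$ otherwise.

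**Lemma 3.** *For $0<p<\alpha$ there are $K,\gamma>0$ such that*

$$\mathbb P_t\Big(\sup_{[t+u,\,t+u+2]}\Xi>H\Big)\le KH^{-p}\big[1+e^{-\gamma u}(Z_t+O_t)^2\big].$$

*Proof.* Let $\mathcal L$ be the generator and $U=1+C+\eta M$, with $0<\eta\le1$. By (P1), the drift of $U$ is at most $K-w(1-\eta/2)U$. Its quadratic variation rate is at most $\sigma^2U^2$. So for $p\ge1$,

$$\mathcal LU^p\le KU^{p-1}-p\big[w(1-\eta/2)-(p-1)\sigma^2/2\big]U^p .$$

If $p<1+2w/\sigma^2$, the bracket is positive for small $\eta$. For methane and carbon it suffices to treat $p\ge1$, and we take $G=U^p$.

For oxygen, where $p<1$, Itô's formula gives $\mathcal L(1+O)^p\le KZ-c(1+O)^p$. Also $\mathcal LZ\le K-wZ/2$. We take $G=(1+O)^p+K'Z$ with $K'$ large.

In both cases,

$$c\,\Xi^p\le G\le K(Z+O)^2,\qquad\mathcal LG\le K-\gamma G.\tag{10}$$

Hence $\mathbb E_tG_{t+u}\le e^{-\gamma u}G_t+K/\gamma$. The lemma follows from the maximal inequality for the nonnegative supermartingale $G_{t+u+v}+K(2-v)$, $0\le v\le2$. ∎

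**Lemma 4.** *Fix $R$ and an open ball $\mathcal U$ whose closure lies in the positive octant. There is $c>0$ such that, whenever $Z_t+O_t\le R$, the state at time $t+2$ lies in a given Borel set $A\subset\mathcal U$ with $\mathbb P_t$-probability at least $c|A|^2$.*

*Proof.* With positive probability, all three Brownian motions oscillate by at most one on $[t,t+1]$. On this event, Eq. (5), (P1) and (P2) place the state at time $t+1$ in a fixed compact subset of the octant.

In logarithmic coordinates the noise is additive. Choose an open ball in these coordinates that contains the compact set and the closure of $\mathcal U$. The drift is bounded on it, uniformly in time. Let $\mathcal G$ be the event of staying in this ball for one time unit and ending in $A$, and let $\mathbb Q$ be the law without drift. The killed heat kernel is bounded below on compact subsets, so $\mathbb Q(\mathcal G)\ge c|A|$. Girsanov's theorem and the Cauchy–Schwarz inequality give $\mathbb Q(\mathcal G)^2\le K\,\mathbb P(\mathcal G)$. ∎

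**Lemma 5.** *For each $X$ and $\eta>0$ there are a ball $\mathcal U$ as in Lemma 4 and times $t_H\le K\log H$ with the following property. For large $H$, whenever the state at time $t$ lies in $\mathcal U$,*

$$\mathbb P_t(X_{t+t_H}\ge H)\ge H^{-\alpha-\eta}.$$

*Proof.* Relabel the starting time as $0$; all constants are uniform in it. For $\mu>0$ and small $\eta'>0$, set

$$\Gamma_u=e^{\sigma W_u-\mu u},\qquad\vartheta=2\mu/\sigma^2,\qquad t_H=\lceil(1+\eta')\mu^{-1}\log H\rceil .$$

Let $\mathcal A$ be the event that $\Gamma_u\ge e^{\mu u/2-1}$ on $[0,t_H]$ and $\Gamma_u\ge H$ on $[t_H-1,t_H]$.

Under the measure with density $\Gamma_{t_H}^\vartheta$, we have $\log\Gamma_u=\sigma\widetilde W_u+\mu u$ for a Brownian motion $\widetilde W$. The inequality $\sigma\widetilde W_u\ge-\mu u/2-1$ holds on $[0,t_H]$ with probability at least $c$. The inequality $|\sigma\widetilde W_u|\le(\eta'/2)\log H$ holds there with probability tending to one. Together they imply $\mathcal A$ and $\Gamma_{t_H}\le H^{1+2\eta'}$. Therefore

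$$\mathbb P(\mathcal A)\ge cH^{-\vartheta(1+2\eta')}.\tag{11}$$

*Carbon.* Take $W=W^C$ and $\mu=w+\sigma^2/2$, so that $\vartheta=\alpha$. Since $C_u\ge C_0\Gamma_u$, any ball with $C_0>1$ works.

*Oxygen.* Take $W=W^O$ and $\mu=\sigma^2/2$, so that $\vartheta=1$ and $\Gamma=E$. Let $\bar M$ solve the methane equation with drift $K+wC/2-\kappa\bar M$, starting from $M_0$. Then $Z\le\bar Z:=1+\bar M+C$, and $\bar Z$ is independent of $W^O$. For $M_0,C_0<1$, the mean of $\bar Z_u$ is bounded in $u$. Thus, for some constant $R_1$,

$$K\int_0^\infty\bar Z_u\,e^{1-\mu u/2}\,du\le R_1$$

with probability at least $1/2$. On this event and $\mathcal A$, Eq. (5) and (P1) give $O_{t_H}\ge H(O_0-R_1)$. Choose $\mathcal U$ with $M_0,C_0<1$ and $O_0>R_1+1$.

*Methane.* Use the event $\mathcal A$ of the carbon case. On it, $C\ge C_0/e$ throughout, and $C\ge C_0H$ on the last unit interval. Call $[j,j+1]$ *calm* if $W^M$ oscillates by at most $R$ on it and

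$$\sigma|W^O_u-W^O_v|\le0.1+R|u-v|\qquad\text{for all }u,v\in[j,j+1].$$

For large $R$ this has probability at least $e^{-\eta'}$, by uniform continuity. All $t_H$ intervals are then calm with probability at least $H^{-K\eta'}$, independently of $\mathcal A$.

As long as $O\le3o_*$, Eq. (5) and (P3) give, on a calm interval,

$$M_{j+u}\ge c_R\Big[e^{-Ku}M_j+(1-e^{-Ku})\min_{[j,j+1]}C\Big]-K_R,\qquad0\le u\le1.\tag{12}$$

Choose $L$ with $\kappa L-\Pi\ge3o_*(R+1)$. Choose $\mathcal U$ with $O_0<2o_*$, and with $M_0$ and $C_0$ so large that Eq. (12) keeps $M\ge L$.

Suppose $O$ first reaches $3o_*$ at a time $u\le t_H$, and let $v$ be the last earlier time at which $O=2o_*$. By (P3), the drift of $\log O$ on $[v,u]$ is at most $-(R+1)$. The interval $[v,u]$ meets at most $u-v+2$ unit intervals, so

$$\log(3/2)\le0.2+(R+0.1)(u-v)-(R+1)(u-v)\le0.2,$$

which is false. Hence Eq. (12) holds up to time $t_H$. On the last interval it gives $M_{t_H}\ge H$, provided $C_0$ is large.

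In all three cases the lemma follows from Eq. (11) with $\eta'$ small. ∎

*Proof of Theorem 2.* The upper bound in (b) is Lemma 3. For the lower bound, Lemma 3 gives $Z+O\le R$ at time $t-t_H-2$ with probability at least $1/2$, for a fixed large $R$. Now apply Lemmas 4 and 5.

For (a) we use the contraction argument of Hairer & Mattingly (2011) [19]. Let $V$ be the function $G$ for oxygen with $p=1/2$. Every transition over two time units satisfies $\mathbb EV_{t+2}\le\theta V_t+K_1$ with $\theta<1$. Consider two states $y,y'$, and put $v=V(y)+V(y')$ and $v_0=4K_1/(1-\theta)$.

For any Borel set $A$, one of $A\cap\mathcal U$ and $\mathcal U\setminus A$ has at least half the volume of $\mathcal U$. By Lemma 4, when $v<v_0$ the two transitions can therefore be coupled to coincide with probability at least some $c_0>0$. Define

$$d(y,y')=\mathbf 1_{y\ne y'}(1+e_0v),\qquad e_0=c_0/(4K_1).$$

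After one coupled transition, the mean of $d$ is at most

$$\begin{cases}1-c_0/2+\theta e_0v,&v<v_0,\\[2pt] 1+(1+\theta)e_0v/2,&v\ge v_0.\end{cases}$$

Both bounds are at most $\theta'(1+e_0v)$ for a constant $\theta'<1$. By iteration, the laws after time $u$ differ in total variation by at most $Kve^{-\gamma u}$. Since $\sup_t\mathbb EV_t<\infty$, part (a) follows. ∎

### 3.3. Multifractal Analysis of Long Records

Fix a unit of time and let $T\to\infty$ with

$$\Delta=T^{-\delta},\qquad s=\lfloor T^\lambda\rfloor,\qquad\delta>0,\quad0<\lambda<1+\delta.$$

The window duration $\ell$ tends to zero if $\lambda<\delta$ and to infinity if $\lambda>\delta$. Write $\bar q=\max(q,\alpha)$.

**Theorem 3.** *For each variable of the completed model, the following hold.*

*(a) If $\lambda>\delta$, then $F_q(s)\asymp T^{1/\alpha-1/\bar q}\,\ell^{1/\bar q-1/2}$ for every real $q$.*

*(b) If $\lambda<\delta$, then $F_q(s)\asymp T^{1/\alpha-1/\bar q}\,\ell^{1/2}$ for every $q>0$. For carbon this holds for every real $q$.*

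We first collect the estimates on the dynamics. Let $S_j=\sup_{[j,j+2]}\Xi$ for integers $0\le j\le T$. By Lemma 3, $\mathbb ES_j^p\le K$ for each $p<\alpha$. Moreover $(\sum S_j^\alpha)^{p/\alpha}\le\sum S_j^p$. Applying Markov's inequality and letting $p\uparrow\alpha$, we obtain

$$\sum_jS_j^\alpha\lesssim T,\qquad\max_jS_j\lesssim T^{1/\alpha}.\tag{13}$$

In particular, $Z+O\le T^2$ on the whole record with probability tending to one. In the counting bound we may therefore declare a trial successful whenever its starting state violates this inequality.

**Lemma 6.** *Fix $\rho>0$ and $0<\varepsilon<\delta/2$, and put $H=T^\rho$. For large $T$, whenever $Z_t+O_t\le T^2$ and $v\ge t+T^\varepsilon$,*

$$\mathbb P_t(X_v\le H/2)\ge\tfrac12,\tag{14}$$

$$\mathbb P_t(X_v\ge H,\ \Xi_v\le HT^\varepsilon)\ge H^{-\alpha}T^{-\varepsilon},\tag{15}$$

$$\mathbb P_t\big(|X_{v+\Delta}-X_v|\ge\Delta^{1/2}H\big)\ge H^{-\alpha}T^{-\varepsilon}.\tag{16}$$

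*Proof.* Equation (14) follows from Lemma 3. As in the proof of Theorem 2(b), Lemmas 3–5 give $\mathbb P_t(X_v\ge H)\ge H^{-\alpha}T^{-\varepsilon/4}$. Lemma 3, with $p$ close to $\alpha$, gives $\mathbb P_t(\Xi_v>HT^\varepsilon)\le H^{-\alpha}T^{-\varepsilon/2}$. So the event in Eq. (15) has probability at least $\frac12H^{-\alpha}T^{-\varepsilon/4}$.

Independently of that event, and with probability at least $c$, all three Brownian oscillations on $[v,v+\Delta]$ are at most $K\Delta^{1/2}$ and $\sigma(W^X_{v+\Delta}-W^X_v)\ge3\Delta^{1/2}$. Then Eq. (5), (P1) and Gronwall's inequality give $Z\le KZ_v$ on this step. Consequently,

$$X_{v+\Delta}-X_v\ge2\Delta^{1/2}H-K\Delta HT^\varepsilon\ge\Delta^{1/2}H.$$

This proves Eq. (16). ∎

*Proof of Theorem 3(a).* We verify Lemma 2 with $\varphi=\ell/T$ and $\psi=T^{1/\alpha}\ell^{-1/2}$.

We have $F(\nu)^2\le(K/\ell)\sum S_j^2$, where the sum runs over the unit intervals meeting the window. Since $\alpha<2$, Eq. (13) gives $\sum_\nu F(\nu)^\alpha\lesssim\ell^{-\alpha/2}T=\psi^\alpha$. For $q\ge\alpha$ it follows that

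$$\langle F^q\rangle\le K\varphi\Big(\sum_\nu F(\nu)^\alpha\Big)^{q/\alpha}\lesssim\varphi\psi^q.$$

For the lower bounds, take $k=\lceil T^\varepsilon/\Delta\rceil$ and $H=T^\rho$. Given the past up to time $(i+mk)\Delta$, we can write $D_i=X_v-y$, where $v=(i+(m+1)k)\Delta$ and $y$ is known. Use Eq. (14) if $y\ge3H/4$ and Eq. (15) otherwise. In either case $|D_i|\ge H/4$ with conditional probability at least $H^{-\alpha}T^{-\varepsilon}$.

In one window, each residue class modulo $k$ provides at least $c\ell T^{-\varepsilon}$ trials. If $\rho\alpha+2\varepsilon<\lambda-\delta$, every class of every window contains a success. Lemma 1 then gives $F(\nu)^2\ge ckH^2/s\ge cH^2/\ell$. Letting $\varepsilon\downarrow0$ and $\rho\uparrow(\lambda-\delta)/\alpha$, we get

$$F(\nu)\gtrsim\ell^{1/\alpha-1/2}=\varphi^{1/\alpha}\psi.$$

Next, pool the trials of each class over all forward windows. There are at least $cT^{1-\varepsilon}$ of them, so every class contains a success if $\rho\alpha+2\varepsilon<1$. Hence $\sum_\nu F(\nu)^2\ge cH^2/\ell$. Letting $\rho\uparrow1/\alpha$ gives $\langle F^2\rangle\gtrsim T^{2/\alpha-1}=\varphi\psi^2$. ∎

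*Proof of Theorem 3(b).* On the Brownian event used for Eq. (8), Gronwall's inequality gives $b^*_\nu\le KZ_t$, where $t$ is the start of the window. Thus $F(\nu)\lesssim\ell^{1/2}S_{\lfloor t\rfloor}$. Equation (13) now gives the upper bound for $q\ge\alpha$, and monotonicity gives it for $q<\alpha$.

Take $H=T^\rho$ with $\rho\alpha+2\varepsilon<1$ and $\varepsilon<(\delta-\lambda)/2$. Split the forward windows into residue classes modulo $\lceil T^\varepsilon/\ell\rceil$. By Eq. (15) and the counting bound, a fraction at least $cH^{-\alpha}T^{-\varepsilon}$ of the windows start with $X_t\ge H$ and $Z_t\le HT^\varepsilon$. On these windows, Eqs. (7) and (8) give $F(\nu)\gtrsim H\ell^{1/2}$. Hence, for $q>0$,

$$\langle F^q\rangle\gtrsim H^{q-\alpha}T^{-\varepsilon}\ell^{q/2}.$$

Let $\varepsilon\downarrow0$, with $\rho\downarrow0$ if $q\le\alpha$ and $\rho\uparrow1/\alpha$ if $q>\alpha$. This gives the lower bound.

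For carbon, put $\mu=w+\sigma^2/2$. For $t\ge1$,

$$C_t\ge\beta\Pi\int_{t-1}^te^{\sigma(W^C_t-W^C_v)-\mu(t-v)}\,dv,$$

and for $t\le1$ we have $C_t\ge C_0e^{\sigma W_t^C-\mu t}$. With probability tending to one, all Brownian oscillations over unit intervals of the record are at most $(\log T)^{2/3}$. So $\min_{t\le T}C_t\gtrsim1$. Since $b^*_\nu\le K(1+C_t)$, Eqs. (7) and (8) give $F(\nu)\gtrsim\ell^{1/2}$ in every window. This covers $q\le0$. ∎

### 3.4. Multifractal Analysis of Shuffled Records

**Theorem 4.** *In the setting of Theorem 3, for each variable and every real $q$,*

$$F^{\rm sh}_q(s)\asymp\begin{cases}\Delta^{1/2}\,T^{1/\alpha-1/\bar q}\,s^{1/\bar q},&\lambda<1,\\[3pt]\Delta^{1/2}\,T^{1/\alpha-1/2}\,s^{1/2},&\lambda>1.\end{cases}$$

The crossover now lies at $\lambda=1$ instead of $\lambda=\delta$. The reason is that one excursion of $X$ produces about $1/\Delta$ increments of comparable size, which shuffling scatters over the record. The result behaves like a truncated Lévy flight [6,20].

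*Proof.* We work with $y_i=x_i/\Delta^{1/2}$, which removes the common factor $\Delta^{1/2}$. Let $\pi(H)$ be the fraction of indices with $|y_i|\ge H$. We claim that

$$\frac1N\sum_i|y_i|^\alpha\lesssim1,\qquad\max_i|y_i|\lesssim T^{1/\alpha},\qquad\pi(T^\rho)\gtrsim T^{-\rho\alpha}\quad(0<\rho<1/\alpha).\tag{17}$$

Equation (5) gives $|y_i|\lesssim S_{\lfloor(i-1)\Delta\rfloor}$ for all $i$, so the first two bounds follow from Eq. (13). The third follows from Eq. (16) and the counting bound, applied to the residue classes modulo $\lceil T^\varepsilon/\Delta\rceil+1$.

We now condition on the data. By Hoeffding (1963) [21, Theorem 4], the mean of a continuous convex function of a sample sum is no larger without replacement than with replacement. The Chernoff and Bernstein bounds therefore apply to the shuffle. Every failure probability below decays faster than any power of $T$, so union bounds are allowed.

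*Upper bounds.* Fix a level $B$ and replace all entries with $|y_i|>B$ by zero. The resulting mean square is $\lesssim B^{2-\alpha}$. By Bernstein's inequality, all centered partial sums in all windows are

$$\lesssim(sB^{2-\alpha})^{1/2}+B.$$

The centering is linear, so detrending removes it. This expression therefore bounds $F(\nu)$ in every window whose entries were not altered.

For $\lambda>1$, take $B=T^{1/\alpha+\varepsilon}$, which alters nothing. Letting $\varepsilon\downarrow0$ gives $F(\nu)^2\lesssim sT^{2/\alpha-1}$.

For $\lambda<1$, use all the levels $B=2^js^{1/\alpha}$ with $0\le j\le K\log T$. If $B_\nu$ is the largest $|y_i|$ in window $\nu$, we obtain $F(\nu)\lesssim\max(B_\nu,s^{1/\alpha})$. Hence, for $q\ge\alpha$,

$$\langle F^q\rangle\lesssim s^{q/\alpha}+\frac sN\sum_i|y_i|^q\lesssim sT^{q/\alpha-1}.\tag{18}$$

*Lower bounds.* Let $H=T^\rho$ with $0<\rho<1/\alpha$, and write $\pi=\pi(H)$. Let $\mathcal J$ be either a single window or the set of all forward windows, containing $n$ points in total. We show that if $n\pi\ge T^c$, then for small $\varepsilon$

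$$\frac1{|\mathcal J|}\sum_{\nu\in\mathcal J}F(\nu)^2\ge c\,sT^{-\varepsilon}\pi H^2.\tag{19}$$

Take $k=\lfloor sT^{-\varepsilon}\rfloor$ and fix an offset $j\in\{1,\dots,k\}$. In each window of $\mathcal J$, consider the differences $D_i$ whose starting points are the $j$th point of the window and its translates by multiples of $(m+1)k$. They involve disjoint blocks of $(m+1)k$ entries. In $D_i$, the last $k$ entries of the block have coefficient $1$, and the preceding $k$ entries have coefficient $-m$. Pair these two groups position by position. There are between $cn$ and $N/2$ pairs altogether.

Call an entry *large* if its modulus is at least $H$, and *small* if it is at most $H/2$. Call a pair *good* if it has one entry of each kind. Let $g_i$ be the number of good pairs in block $i$, and let $g=\sum g_i$.

By the Chernoff bound, at least $cn\pi$ first members of pairs are large. Their partners are drawn from at least $N/2$ remaining entries, of which a fraction $1-o(1)$ are small by Eq. (17). So $g\ge cn\pi$. Another Chernoff bound gives $g_i\le4k\pi+\log^2T$ for all $i$. Hence $g/\max_ig_i$ is at least a positive power of $T$.

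Now condition on everything except the order within each pair. These orders are independent fair signs $\varsigma_h$, and

$$D_i=\text{const}+\sum_h\varsigma_ha_h,$$

where $|a_h|$ is $(m+1)/2$ times the absolute difference of the two entries in pair $h$. In particular, $\sum_ha_h^2\ge g_iH^2/4$.

The fourth moment of the random sum is at most $3(\sum a_h^2)^2$. By the Paley–Zygmund inequality and symmetry, $D_i^2\ge\frac14\sum a_h^2$ with probability at least $3/32$, whatever the constant is. These events are independent for different blocks.

Hoeffding's inequality with weights $g_i$ now gives $\sum D_i^2\ge cgH^2$, except with probability $\exp(-cg/\max g_i)$. Summing over the $k$ offsets and applying Lemma 1 proves Eq. (19).

For $\lambda>1$, apply Eq. (19) to each window, with $\rho\uparrow1/\alpha$ and $\varepsilon\downarrow0$. This gives $F(\nu)^2\gtrsim sT^{2/\alpha-1}$, which matches the upper bound.

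For $\lambda<1$, apply it to each window with $\rho\uparrow\lambda/\alpha$, and to all forward windows with $\rho\uparrow1/\alpha$. We obtain

$$F(\nu)\gtrsim s^{1/\alpha},\qquad\langle F^2\rangle\gtrsim sT^{2/\alpha-1}.$$

Together with Eq. (18), these are the hypotheses of Lemma 2 with $\varphi=s/T$ and $\psi=T^{1/\alpha}$. ∎

### 3.5. Singularity Spectra and the Shuffling Test

**Corollary.** *Let the fit use finitely many scales with distinct exponents $\lambda$, at least two in number.*

*(a) In the setting of Theorem 1(b), $h(q)\to1/2$ for all real $q$ and ${\rm WSS}\to0$, in probability.*

*(b) For long records, suppose that all the exponents $\lambda$ belong to one row of Table 1 and that $q_-<\alpha<q_+$. Then $h(q)$ and the WSS converge in probability to the values in that row.*

**Table 1.** Limits for long records, with $\bar q=\max(q,\alpha)$. For oxygen and methane, the unshuffled entries of the first two rows assume $q>0$ and $q_->0$.

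| Scales | $h(q)$ | WSS | $h^{\rm sh}(q)$ | ${\rm WSS}^{\rm sh}$ | Effect of shuffling |
|---|---|---|---|---|---|
| $\lambda<\min(\delta,1)$ | $1/2$ | $0$ | $1/\bar q$ | $1/\alpha$ | creates the width |
| $1<\lambda<\delta$ | $1/2$ | $0$ | $1/2$ | $0$ | no width in either series |
| $\delta<\lambda<1$ | $1/\bar q-1/2$ | $1/\alpha$ | $1/\bar q$ | $1/\alpha$ | preserves the width |
| $\max(\delta,1)<\lambda<1+\delta$ | $1/\bar q-1/2$ | $1/\alpha$ | $1/2$ | $0$ | destroys the width |

*Proof.* Theorems 1, 3 and 4 give the limit of $\log F_q(s)/\log N$ at each scale. Within a row this limit is affine in $\lambda$, which determines the fitted slope.

For each scale, $q\log F_q=\log\langle F^q\rangle$ is convex in $q$, so its derivative lies between its left and right difference quotients. The normalized derivative therefore converges wherever the limit is differentiable, in particular at $q_\pm$. Finally, $\xi$ is a linear combination of finitely many such derivatives, with convergent coefficients. ∎

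In the last two rows the unshuffled spectrum consists of two singularity strengths, $\xi=1/\alpha-1/2$ and $\xi=-1/2$. The last row shows the pattern usually taken as evidence of long-range correlations: a broad spectrum that collapses to $h^{\rm sh}\equiv1/2$. Yet by Theorem 2 the process is exponentially mixing. The first row gives a rigorous example of the increase under shuffling observed in [14].

We now compare with KCM14. The limiting width on long windows is $1$ for oxygen. For methane and carbon it is $\sigma^2/(\sigma^2+2w)$, which rises from $0.99952$ to $0.99988$ over their range of $\sigma$. It does not decrease with the noise strength, as their white-noise widths appeared to do. Moreover, the long-window value of $h(2)$ is $0$. Their combination of $h(2)\approx0.5$ and ${\rm WSS}\approx1$ is thus not among the unshuffled limits found here, and we do not claim to reproduce their finite-sample numbers.

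As a rough guide, take $\sigma^{-2}$ as the unit of time. Their step of $10^{-3}$ yr then gives $\Delta\le10^{-7}$, while even a record as long as the age of the Earth has $T<10^6$. This corresponds to $\delta>1$, for which the third row of Table 1 is absent. In that regime, shuffling destroys the width on all long windows.

## 4. CONCLUSIONS

We have derived the scaling of the white-noise model of KCM14 from its equations. Its paths are monofractal, and MFDFA finds this on finely sampled records of fixed duration. The completed model is exponentially mixing, which rules out long-range correlations as a source of multifractality. On long windows of long records a spectrum of width $1/\alpha$ does appear. It is bifractal and is caused by rare excursions under the multiplicative noise. These excursions are a property of the assumed noise and are not evidence about the early Earth itself.

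The results also bear on the method in general. For one and the same mixing diffusion, shuffling can create, preserve or destroy the width of the spectrum, according to the sampling step and the window size. The collapse of a spectrum under shuffling therefore does not establish long-range correlations.

Our results are asymptotic and concern exponents, not prefactors. We have not treated the pink-noise experiments of KCM14. For oxygen and methane on long records, correlated noise sources and the moments $q\le0$ on short windows also remain open.
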